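\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\def\F{\mathbb{F}}
\def\Fraisse{Fra\"{\i}ss\'e}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to
0pt{\mathchardef\nn="0236\hss$#1\nn$\kern1.4\wd0\hss}\hbox
to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
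\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\nind{\mathop{\mathpalette\Notind{}}\nolimits}

\begin{document}

\title[A short proof of simplicity]{A short proof of simplicity for the automorphism groups of generalised metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans, Hubi\v cka, Kone\v cn\'y, Li and Ziegler showed that a transitive countable structure with a bounded 1-supported metric-like stationary independence relation has a simple automorphism group. They iterate a back-and-forth construction of commutators and then apply a theorem of Tent and Ziegler. We give a short direct proof which needs neither the construction nor that theorem. It shows that every automorphism is a product of $6n$ conjugates of any non-identity automorphism, where $n$ is the constant in the boundedness axiom. It also applies to the homogeneous spaces with several bounded integer metrics, which answers a question of the same authors.
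\end{abstract}
\maketitle

\section{Introduction}
The use of Baire category to prove that automorphism groups are simple goes back to Lascar~\cite{Lascar}. Macpherson and Tent~\cite{MT} brought the method to free amalgamation classes. Tent and Ziegler~\cite{TZ,TZb} turned it into a criterion for structures with a stationary independence relation and applied this to the Urysohn space and sphere. Versions for asymmetric structures were found by Li~\cite{Li} and by Calderoni, Kwiatkowska and Tent~\cite{CKT}; see~\cite{BSWY} for a recent overview and further applications.

Evans, Hubi\v cka, Kone\v cn\'y, Li and Ziegler~\cite{EHKLZ} used the criterion to prove simplicity for a large class of generalised metric spaces. We give a new proof of their main theorem, in the following sharper form. The terms are defined in Section~\ref{sec:sir}.

\begin{theorem}\label{thm:main}
Suppose that a transitive countable relational structure $\F$ carries a bounded 1-supported metric-like stationary independence relation $\ind$. If $1\neq g\in\Aut(\F)$, then every element of $\Aut(\F)$ is a product of $6\|\ind\|$ conjugates of $g$. In particular, $\Aut(\F)$ is simple.
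\end{theorem}

The argument in~\cite{EHKLZ} yields $32\|\ind\|^2$ conjugates of $g$ and $g^{-1}$. Our bound is optimal up to the factor $6$ (Section~\ref{sec:conclusion}). Since 1-supportedness is used in only one paragraph, we can also answer~\cite[Question~5.1]{EHKLZ}.

\begin{theorem}\label{thm:several}
Let $k\geq 1$ and $\delta\geq 3$, and let $\mathbb M_k$ be the \Fraisse{} limit of the finite sets equipped with $k$ metrics taking values in $\{0,\ldots,\delta\}$. Then $\Aut(\mathbb M_k)$ is simple.
\end{theorem}

The proof in~\cite{EHKLZ} builds, by back-and-forth and a case analysis, a commutator which doubles the distance by which types are moved. This is iterated until the result ``moves almost maximally'', and then~\cite[Corollary~5.4]{TZ} is invoked. We construct no special automorphism. Our main observation (Proposition~\ref{prop:push}) is that \emph{any} $\|\ind\|$ non-identity automorphisms, conjugated over a finite set $Z$, push a given finite set into independent position over $Z$: each factor gains one unit of distance. Three applications of this make a product of conjugacy classes somewhere dense, and Baire category finishes the proof. The only outside results needed for Theorem~\ref{thm:main} are the Baire category theorem and the Baire property of analytic sets.

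Several ingredients are adapted from earlier work, although we prove all of them here. Lemmas~\ref{lem:rules}, \ref{lem:far} and~\ref{lem:moves} are versions of Lemmas~1.9, 2.6 and~3.4--3.5 of~\cite{EHKLZ}. Pushing a single vertex over the empty set appears in~\cite[Lemma~1.4]{TZb} and~\cite[Lemma~3.3]{EHKLZ}. The density argument is modelled on~\cite[Section~3]{TZ}, and the closing category argument is that of~\cite{Lascar,MT,TZ}.

\subsection{Stationary independence relations}\label{sec:sir}
Let $\F$ be a relational structure and $G=\Aut(\F)$. The letters $A,\ldots,E$ and $V,\ldots,Z$ denote finite sets of vertices of $\F$, enumerated when necessary, and juxtaposition denotes union. We write $G_X$ for the pointwise stabiliser of $X$. The \emph{type} $\tp(A/X)$ is the $G_X$-orbit of the tuple $A$, and its members are its \emph{realisations}.

\begin{definition}[\cite{TZ}]
A \emph{stationary independence relation} (SIR) on $\F$ is a ternary relation $A\ind_C B$ between finite sets with the following properties.
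\begin{itemize}
\item \emph{Invariance:} it is preserved by $G$.
\item \emph{Symmetry:} $A\ind_C B$ implies $B\ind_C A$.
\item \emph{Monotonicity:} $A\ind_C BD$ implies $A\ind_C B$ and $A\ind_{BC}D$.
\item \emph{Existence:} for all $A,B,C$, some realisation $A'$ of $\tp(A/C)$ has $A'\ind_C B$.
\item \emph{Transitivity:} $A\ind_C B$ and $A\ind_{BC}D$ imply $A\ind_C D$.
\item \emph{Stationarity:} $\tp(A/C)=\tp(A'/C)$, $A\ind_C B$ and $A'\ind_C B$ together imply $\tp(A/BC)=\tp(A'/BC)$.
\end{itemize}
\end{definition}

We abbreviate $A\ind_\emptyset B$ to $A\ind B$, and use the first four axioms without comment.

\begin{definition}[\cite{EHKLZ}]
The structure $\F$ is \emph{transitive} if $G$ is transitive on its vertices. A SIR is \emph{metric-like} if
\begin{enumerate}[label=(M\arabic*)]
\item\label{m1} $a\nind_C a$ whenever $a\notin C$;
\item\label{m2} every vertex $a$ satisfies $a\nind b$ for some $b\neq a$;
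\item\label{m3} $A\ind_C B$ implies $A\ind_{C'}B$ for all finite $C'\supseteq C$.
\end{enumerate}
It is \emph{1-supported} if $a\ind_C b$ implies $a\ind_{C'}b$ for some $C'\subseteq C$ with $|C'|\leq 1$.

A \emph{geodesic sequence of length $k$} consists of distinct vertices $a_0,\ldots,a_k$ with $a_i\ind_{a_j}a_l$ whenever $i<j<l$. The SIR is \emph{bounded} if, for some $n$, all geodesic sequences of length $k\geq n$ satisfy $a_0\ind a_k$. The least such $n$ is $\|\ind\|$.
\end{definition}

\begin{lemma}\label{lem:rules}
A metric-like SIR has the following properties.
\begin{itemize}
\item \emph{Metricity:} $A\ind_{CE}B$ and $E\ind_D B$ imply $A\ind_{CD}B$.
\item \emph{Triviality:} if $a\ind_C b$ for all $a\in A$ and $b\in B$, then $A\ind_C B$.
\end{itemize}
\end{lemma}
\begin{proof}
For Metricity, \ref{m3} gives $B\ind_{CD}E$ and $B\ind_{CDE}A$, so Transitivity applies.

For Triviality, note that $A\ind_C\emptyset$ always holds, and that $A\ind_C B$ implies $A\ind_C BC$: by Stationarity, a realisation $A'$ of $\tp(A/C)$ with $A'\ind_C BC$ has the same type as $A$ over $BC$. Now suppose that $A\ind_C B$ and $A\ind_C D$. Then $A\ind_{BC}D$ by~\ref{m3}, hence $A\ind_{BC}BD$, hence $A\ind_C BD$ by Transitivity. Induction and Symmetry complete the proof.
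\end{proof}

\section{Geodesic sequences}\label{sec:geodesic}
In this section and the next, $\F$ and $\ind$ are as in Theorem~\ref{thm:main} and $n=\|\ind\|$.

Put $d(x,a)=n$ if $x\ind a$. Otherwise let $d(x,a)$ be the greatest length of a geodesic sequence from $x$ to $a$. Such a sequence exists (of length $0$ or $1$), and all of them have length less than $n$. Thus $d$ is $G$-invariant, $d(x,a)=0$ exactly when $x=a$, and $d(x,a)=n$ exactly when $x\ind a$. The next inequality is all that we need to know about geodesic sequences.

\begin{lemma}\label{lem:step}
If $x\ind_a b$ and $a\neq b$, then $d(x,b)\geq\min(n,d(x,a)+1)$.
\end{lemma}
\begin{proof}
We may assume that $x\nind b$, and then $x\nind a$ by Transitivity. Take a geodesic sequence $V=(a_0,\ldots,a_k)$ from $x$ to $a$ with $k=d(x,a)$, and move it by $G_{xa}$ so that $V\ind_{xa}b$. By Metricity $V\ind_a b$, so $b\notin V$ by~\ref{m1}. For $i<j<k$ we have $b\ind_a a_i$ and $a\ind_{a_j}a_i$, whence $b\ind_{a_j}a_i$ by Metricity. So $a_0,\ldots,a_k,b$ is geodesic.
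\end{proof}

\begin{lemma}\label{lem:far}
For all $a$ and $X$ there is $b\notin X$ with $b\nind a$ and $b\ind X\setminus\{a\}$.
\end{lemma}
\begin{proof}
Let $m$ be the largest value of $d$ below $n$. By~\ref{m2}, $m\geq 1$. As $\F$ is transitive, there is $b$ with $d(b,a)=m$, and we may take $b\ind_a X$. Then $b\notin X$ by~\ref{m1}. For $x\in X\setminus\{a\}$, Lemma~\ref{lem:step} gives $d(b,x)>m$, that is, $b\ind x$. Now use Triviality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
For $g\in G$ write $g^X=\{hgh^{-1}:h\in G_X\}$. We first show that any $g\neq 1$ can be conjugated so as to move a given finite set off itself.

\begin{lemma}\label{lem:moves}
If $g\neq 1$ and $x\notin X$, then $g$ moves some realisation of $\tp(x/X)$.
\end{lemma}
\begin{proof}
Put $Z=X\cup g^{-1}(X)$ and let $a$ be moved by $g$. Lemma~\ref{lem:far} gives $b\notin Z$ with $b\nind a$, $b\ind g(a)$ and $b\ind Z\setminus\{a\}$. The first two relations show that $g$ moves $b$. Repeating this step with $b$ in place of $a$, we find a moved vertex $c$ with $c\ind Z$. In particular, $c\ind X$ and $g(c)\ind X$.

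By Lemma~\ref{lem:far}, some $c'$ satisfies $c'\nind x$ and $c'\ind X$, and Stationarity gives $\tp(c'/X)=\tp(c/X)$. Hence some realisation $y$ of $\tp(x/X)$ has $y\nind c$. Move $y$ by $G_{Xc}$ so that $y\ind_{Xc}g(c)$. Then $y\ind_c g(c)$ by Metricity, and Lemma~\ref{lem:step} gives $d(y,g(c))>d(y,c)=d(g(y),g(c))$. So $g(y)\neq y$.
\end{proof}

\begin{corollary}\label{cor:off}
If $g\neq 1$, then for all $A$ and $Z$ there is $v\in g^Z$ with $v(A)\cap A\subseteq Z$.
\end{corollary}
\begin{proof}
We may assume that $Z\subseteq A$. Start from $A=Z$ and add one vertex at a time. Suppose that $v$ works for $A$, and let $x\notin A$. By Existence and~\ref{m1}, $\tp(x/A)$ has a realisation $y$ outside $W=A\cup v(A)\cup v^{-1}(A)$. By Lemma~\ref{lem:moves}, applied over $W$, we may also assume that $v(y)\neq y$. Then $v$ works for $Ay$, so a $G_A$-conjugate of $v$ works for $Ax$.
\end{proof}

The following proposition is the heart of the proof.

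\begin{prop}\label{prop:push}
Let $g_1,\ldots,g_n\in G\setminus\{1\}$. For all $A$, $B$ and $Z$ there is $v\in g_n^Z\cdots g_1^Z$ with $v(A)\ind_Z B$.
\end{prop}
\begin{proof}
Put $A_0=A$. For $i=1,\ldots,n$ choose $v_i\in g_i^Z$ such that $A_i=v_i(A_{i-1})$ satisfies
\begin{equation}\label{eq:chain}
A_i\cap A_{i-1}\subseteq Z\qquad\text{and}\qquad A_i\ind_{ZA_{i-1}}B.
\end{equation}
Corollary~\ref{cor:off} provides the first condition. Conjugating $v_i$ by $h\in G_{ZA_{i-1}}$ preserves it and replaces $A_i$ by $h(A_i)$, so the second can be arranged too.

Fix $b\in B$. We claim that every $a\in A_i$ satisfies $b\ind_Z a$ or $d(b,a)\geq i$. This is clear for $i=0$. Let $i>0$ and $b\nind_Z a$. By~\eqref{eq:chain}, 1-supportedness and~\ref{m3}, there is $c\in A_{i-1}\setminus Z$ with $b\ind_c a$, and $c\neq a$. Metricity shows that $b\nind_Z c$. So $d(b,c)\geq i-1$ by induction, and $d(b,a)\geq i$ by Lemma~\ref{lem:step}. This proves the claim. For $i=n$ both alternatives give $b\ind_Z a$, by~\ref{m3}. Hence $A_n\ind_Z B$ by Triviality, and we take $v=v_n\cdots v_1$.
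\end{proof}

Recall that $G$ is a Polish group in which the cosets $G_Xh$ form a neighbourhood basis at $h$.

\begin{remark}
If one grants~\cite[Corollary~5.4]{TZ}, as is done in~\cite{EHKLZ}, simplicity follows already. By that result, $w$ normally generates $G$ provided that every type $p$ over a finite set $X$ has a realisation $x$ with $x\ind_X w(x)$. Let $g\neq1$ and $w=\prod_{i=1}^n h_igh_i^{-1}$. For each $p$ the condition is open in $(h_i)\in G^n$. It is also dense: given a box $\prod G_Zh_i$, realise $p$ by $x$ with $x\ind_X Z$, and apply Proposition~\ref{prop:push} with $A=B=x$ followed by Metricity. There are countably many types, so a suitable $w$ exists by the Baire category theorem. The rest of this section makes the appeal to~\cite{TZ} unnecessary.
\end{remark}

Call a set of the form $g_n^X\cdots g_1^X$, with all $g_i\neq 1$, an \emph{$X$-block}. An $X$-block is invariant under conjugation by $G_X$, and its inverse is again an $X$-block.

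\begin{lemma}\label{lem:block}
Let $P$ be an $X$-block, $u\in P$ and $Y\supseteq X$, and suppose that $Y\ind_{u(Y)}B$. Then for every $A$ there is $v\in P$ which agrees with $u$ on $Y$ and satisfies $v(A)\ind_{u(Y)}B$.
\end{lemma}
\begin{proof}
Write $u=g_n\cdots g_1$ with $P=g_n^X\cdots g_1^X$, and let $Z$ be the union of the sets $g_i\cdots g_1(Y)$ for $0\leq i\leq n$. Conjugating all the $g_i$ by one $h\in G_{Yu(Y)}$ replaces $Z$ by $h(Z)$ and changes neither $P$ nor $u|_Y$. So we may assume that $Z\ind_{Yu(Y)}B$, and then $Z\ind_{u(Y)}B$ by Metricity. Every $v\in g_n^Z\cdots g_1^Z$ lies in $P$ and agrees with $u$ on $Y$. By Proposition~\ref{prop:push}, one of them has $v(A)\ind_Z B$. Apply Metricity again.
\end{proof}

\begin{prop}\label{prop:dense}
A product $P_3P_2P_1$ of three $X$-blocks is somewhere dense in $G$.
\end{prop}
\begin{proof}
Choose $u_i\in P_i$ and sets $Y_0,\ldots,Y_3\supseteq X$ with $u_i(Y_{i-1})=Y_i$. Put $Y=Y_1\cup u_2^{-1}(Y_1)$, so that $u_2(Y)=Y_1Y_2$. Conjugate $u_3$ by an element of $G_{Y_2}$ and then $u_1$ by an element of $G_{Y_1}$, moving $Y_3$ and $Y_0$ accordingly, so that
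\[
Y_3\ind_{Y_2}Y_1\qquad\text{and}\qquad Y_0\ind_{Y_1}YY_3.
\]
Let $f\in G$ agree with $u_3u_2u_1$ on $Y_0$, and let $A$ be any finite tuple. It suffices to find an element of $P_3P_2P_1$ which agrees with $f$ on $A$. We apply Lemma~\ref{lem:block} to $P_1$, $P_3^{-1}$ and $P_2$ in turn.
\begin{enumerate}[label=(\roman*)]
\item There is $v_1\in P_1$, agreeing with $u_1$ on $Y_0$, such that $B=v_1(A)$ satisfies $B\ind_{Y_1}YY_3$.
\item By Metricity, $Y_3\ind_{Y_2}B$. So there is $v_3\in P_3$, agreeing with $u_3$ on $Y_2$, such that $v_3^{-1}f(A)\ind_{Y_2}B$.
\item By~\ref{m3}, $Y\ind_{Y_1Y_2}B$. So there is $v_2\in P_2$, agreeing with $u_2$ on $Y$, such that $v_2(B)\ind_{Y_1Y_2}B$. Applying $v_2$ to $B\ind_{Y_1}Y$ gives $v_2(B)\ind_{Y_2}Y_1$. Hence $v_2(B)\ind_{Y_2}B$ by Transitivity.
\end{enumerate}
The maps $v_2v_1$ and $v_3^{-1}f$ agree on $Y_0$ and send it onto $Y_2$, so the tuples $v_2(B)$ and $v_3^{-1}f(A)$ have the same type over $Y_2$. By (ii), (iii) and Stationarity, some $h\in G_{Y_2B}$ maps the first tuple to the second. Then $v_3(hv_2h^{-1})v_1\in P_3P_2P_1$ agrees with $f$ on $A$.
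\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the image of the continuous map
\[
\varphi\colon G^{3n}\to G,\qquad (h_1,\ldots,h_{3n})\mapsto\prod_{i=1}^{3n}h_igh_i^{-1}.
\]
Every non-empty open subset of $G^{3n}$ contains a box $\prod G_Xh_i$, whose image is a product of three $X$-blocks. By Proposition~\ref{prop:dense}, the preimage of a closed nowhere dense set is therefore nowhere dense. So $S$ is not meagre, by the Baire category theorem. Being analytic, $S$ has the Baire property~\cite[Theorem~21.6]{Kechris}. Hence it is comeagre in some open set $U=\{w\in G:w|_Y=u|_Y\}$, where $u\in G$.

As $S$ is invariant under conjugation, it is comeagre in every conjugate of $U$. The union of these conjugates is dense. Indeed, given $f\in G$ and $A$, replace $U$ by a conjugate so that $Yu(Y)\ind Af(A)$. The tuples $f(Y)$ and $u(Y)$ are then both independent from $f(A)$, so by Stationarity some $h\in G_{f(A)}$ maps the first to the second. Then $hf$ lies in $U$ and agrees with $f$ on $A$.

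Thus $S$ is comeagre in $G$. For every $f\in G$ the comeagre sets $S$ and $fS^{-1}$ meet, so $f\in SS$ is a product of $6n$ conjugates of $g$.
\end{proof}

\section{Corollaries}
\subsection{Semigroup-valued metric spaces and metrically homogeneous graphs}
The hypotheses of Theorem~\ref{thm:main} are verified in~\cite[Section~4]{EHKLZ} for the structures in Theorems~1.2 and~1.3 of that paper. These are homogeneous metric spaces with values in a finite archimedean semigroup $\mathfrak M$, and they include Cherlin's primitive 3-constrained graphs of finite diameter. It is shown there that $\|\ind\|\leq|\mathfrak M|$, so $6|\mathfrak M|$ conjugates suffice in these groups.

\subsection{Spaces with several metrics}
Let $\rho_1,\ldots,\rho_k$ be the metrics of $\mathbb M_k$, and put
\[
\rho_j^C(a,b)=\min\bigl(\{\delta\}\cup\{\rho_j(a,c)+\rho_j(c,b):c\in C\}\bigr).
\]
Let $A\ind_C B$ mean that $\rho_j=\rho_j^C$ on $A\times B$ for every $j$. This is a bounded metric-like SIR on the transitive structure $\mathbb M_k$, and it is not 1-supported when $k\geq2$~\cite[Example~3]{EHKLZ}. Along a geodesic sequence each metric adds up until it reaches $\delta$, so $\|\ind\|=\delta$.

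\begin{proof}[Proof of Theorem~\ref{thm:several}]
In Sections~\ref{sec:geodesic} and~\ref{sec:proof}, 1-supportedness served only to deduce $A_n\ind_Z B$ from~\eqref{eq:chain}. We make this deduction for $\mathbb M_k$, where $n=\delta$. Fix $\rho=\rho_j$ and $b\in B$. We claim that
\[
\rho(a,b)\geq\min(i,\rho^Z(a,b))\qquad\text{for all }a\in A_i.
\]
This is clear for $i=0$. If $i>0$ and $\rho(a,b)\neq\rho^Z(a,b)$, then~\eqref{eq:chain} gives $\rho(a,b)=\rho(a,c)+\rho(c,b)$ for some $c\in A_{i-1}\setminus Z$, and $c\neq a$. Since $\rho(a,c)\geq 1$ and $\rho(a,c)+\rho^Z(c,b)\geq\rho^Z(a,b)$, the claim follows by induction. As $\rho\leq\rho^Z\leq\delta$, the case $i=\delta$ says that $\rho=\rho^Z$ on $A_\delta\times B$, as required.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The number of conjugates in Theorem~\ref{thm:main} must grow linearly with $\|\ind\|$. To see this, let $p$ be a finite partial isometry of $(\mathbb M_1,\rho)$ which moves each vertex of its domain by distance $1$. For $x$ outside the domain, there is $y$ with $\rho(y,x)=1$ and $\rho(y,p(a))=\rho(x,a)$ for all $a$ in the domain, because the prescribed triangle $y,x,p(a)$ has the same side lengths as $x,a,p(a)$. So back-and-forth produces an automorphism moving every vertex by distance $1$. No product of fewer than $\delta=\|\ind\|$ of its conjugates moves a vertex by distance $\delta$.

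We do not know whether 1-supportedness can be dropped from Theorem~\ref{thm:main} altogether. A positive answer to the following question would show that it can.

\begin{question}
Does Proposition~\ref{prop:push} hold for every bounded metric-like SIR on a transitive countable structure, possibly with a larger number of factors which does not depend on $A$, $B$, $Z$ or the $g_i$?
\end{question}

\end{document}
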